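\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
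\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title[Spherical algebras and Auslander--Gorenstein Yoneda categories]{The classification of spherical algebras and of Auslander--Gorenstein Yoneda categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Yoneda category of an arbitrary finite dimensional algebra is Auslander--Gorenstein if and only if each block of the algebra is self-injective or bispherical. This removes the assumption of finite global dimension from a theorem of Bauwens, Hanihara, Marczinzik, Plogmann and Thomm. We also solve their classification problem. Over any field, spherical algebras are parametrized by certain weighted tilting modules over hereditary algebras. In particular their quivers are acyclic, which answers a question of the same authors. Over an algebraically closed field we list all connected bispherical algebras: they form three explicit families, together with two sporadic algebras with six simple modules.
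\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A ring $\Lambda$ of finite self-injective dimension on both sides is \emph{Auslander--Gorenstein} if, for all finitely presented left and right modules $M$, the finitely generated submodules of $\Ext^i_\Lambda(M,\Lambda)$ have grade at least $i$. For noetherian rings, Auslander showed that this amounts to a bound on the flat dimensions of the terms in the minimal injective resolution of $\Lambda$, see \cite[Theorem 3.7]{FGR}. The formulation by grades applies equally to coherent rings and categories.

Let $A$ be a finite dimensional algebra. Its \emph{Yoneda category} is
\[ \Y(A)=\add\{M[i]\mid M\in\mod A,\ i\in\mathbb Z\}\subset\Db(\mod A). \]
If $\mod A$ has an additive generator $M$, this is the category of finitely generated graded projective modules over the \emph{Auslander--Yoneda algebra} $Y(A)=\bigoplus_{i\geq0}\Ext^i_A(M,M)$. Hanihara \cite{Ha} proved that $\Y(A)$ is coherent and of self-injective dimension at most one for every $A$. This leads to the following question.

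\begin{question}\label{q:main}
For which finite dimensional algebras $A$ is $\Y(A)$ Auslander--Gorenstein?
\end{question}

For algebras of finite global dimension, Bauwens, Hanihara, Marczinzik, Plogmann and Thomm \cite{BHMPT} gave a homological answer, based on the spherical modules of Auslander and Bridger \cite{AB}. They call $A$ \emph{spherical} if each indecomposable module $M$ has finite projective dimension and satisfies $\Ext^i_A(M,A)=0$ for $0<i<\pdim M$. They call $A$ \emph{cospherical} if $A^\op$ is spherical, and \emph{bispherical} if both conditions hold. Their main result \cite[Theorem 4.2]{BHMPT} says that, in finite global dimension, $\Y(A)$ is Auslander--Gorenstein precisely when $A$ is bispherical. They determine the spherical Nakayama algebras, prove that representation-finite spherical algebras are directed, and show that replicated algebras of hereditary algebras are bispherical. They leave open the classification of spherical algebras \cite[Problem 1.5]{BHMPT}, and ask whether the quiver of a bispherical algebra can have an oriented cycle \cite[Question 1.10]{BHMPT}.

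Our first result has no assumption on the global dimension.

\begin{theorem}[Theorem \ref{thm:AG}]\label{intro:AG}
Let $A$ be a finite dimensional algebra over a field. Then $\Y(A)$ is Auslander--Gorenstein if and only if each block of $A$ is self-injective or bispherical.
\end{theorem}

Next we solve the classification problem. We use a version $C^{(m)}$ of the replicated algebras of \cite{AI} in which each vertex $i$ of $C$ has its own number $m_i$ of additional copies, see Definition \ref{def:repl}.

\begin{definition}\label{def:triple}
Let $H$ be a basic hereditary algebra, $T=\bigoplus_{i\in V}T_i$ a basic tilting $H$-module with indecomposable summands $T_i$, and $m\colon V\to\mathbb Z_{\geq0}$ a function. Let $J$ be the injective envelope of $T/\rad T$. We call $(H,T,m)$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $J\in\add T$;
\item $m_i=0$ whenever $\Hom_H(J,T_i)\neq0$;
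\item if $T_i$ is projective, then its top is injective.
\end{enumerate}
\end{definition}

\begin{theorem}[Theorem \ref{thm:cosph}]\label{intro:cosph}
Over any field, $(H,T,m)\mapsto\End_H(T)^{(m)}$ is a bijection from isomorphism classes of admissible triples to isomorphism classes of basic cospherical algebras. In particular, every spherical or cospherical algebra has an acyclic quiver.
\end{theorem}

The two-sided condition is rigid enough to allow an explicit list. It involves two constructions. By a \emph{line} we mean a linearly oriented quiver of type $A_n$ with $n\geq1$.

\begin{definition}\label{def:half}
Take a finite disjoint union of lines, each marked as \emph{upper} or \emph{lower}, with both kinds present. Add finitely many arrows from sinks of upper lines to sources of lower lines, so that the resulting quiver $\Delta$ is connected. Fix $r\geq0$, and let $m$ be $r+1$ on the upper lines and $r$ on the lower lines. We call $(K\Delta)^{(m)}$ a \emph{half-replicated algebra}.
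\end{definition}

\begin{definition}\label{def:mesh}
A \emph{stretched mesh relation} in an acyclic quiver $Q$ is a sum $p_1+\dots+p_t$ of $t\geq1$ paths from a source $x$ of $Q$ to a sink $c$ of $Q$ such that
\begin{enumerate}
\item each arrow starting at $x$ and each arrow ending at $c$ lies on exactly one $p_i$;
\item $p_2,\dots,p_t$ have length two, and $p_1$ has length at least two;
\item if $p_1$ has length at least three, each of its inner vertices meets only two arrows of $Q$.
\end{enumerate}
\end{definition}

\begin{theorem}[Section \ref{sec:bi}]\label{thm:bi}
Let $A$ be a connected algebra given by a quiver with admissible relations over a field $K$. Then $A$ is bispherical if and only if it is isomorphic to one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $r$-replicated algebra of the path algebra of an acyclic quiver, where $r\geq1$.
\item A half-replicated algebra.
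\item An algebra $KQ/(\rho_1,\dots,\rho_s)$ with $s\geq0$, where $Q$ is acyclic and the $\rho_i$ are stretched mesh relations with pairwise distinct sources and pairwise distinct sinks.
\item The algebra $\Lambda_6=K(\bullet\to\bullet)\otimes_KK(\bullet\to\bullet\leftarrow\bullet)$ or its opposite.
\end{enumerate}
\end{theorem}

That the algebras in (a) are bispherical is \cite[Theorem 6.1]{BHMPT}, and our method gives a short new proof. The families (a)--(c) are not disjoint. Over an algebraically closed field, Theorems \ref{intro:AG} and \ref{thm:bi} answer Question \ref{q:main} explicitly: up to Morita equivalence, the blocks of $A$ must be self-injective or appear in the list. Perfect fields reduce to this case by Remark \ref{rem:perfect}. For general species we do not give a list, but Theorems \ref{intro:AG} and \ref{intro:cosph} still apply.

\section{Basic definitions and properties}

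Algebras are finite dimensional over a field $K$, and modules are finitely generated right modules. All our conditions are Morita invariant, so algebras are assumed to be basic. We refer to \cite{ASS} for Auslander--Reiten theory and tilting theory. We write $D=\Hom_K(-,K)$, $\nu$ for the Nakayama functor, and $\Se=-\otimes^{\mathrm L}_ADA$. For a vertex $v$, we denote by $S_v$, $P_v$ and $I_v$ the corresponding simple, projective and injective module. We say that $v$ \emph{occurs} in $M$ if $S_v$ is a composition factor of $M$. Thus $u$ occurs in $P_v$ if and only if $v$ occurs in $I_u$, and then there is a path from $v$ to $u$. For a set $E$ of vertices, $A/(E)$ is the quotient by the corresponding idempotents.

As in \cite{BHMPT}, we put
\[ \T=\{M\in\mod A\mid\Hom_A(M,A)=0\},\qquad \F=\Sub A. \]
The modules in $\F$ are called \emph{torsionless}. An injective torsionless module is projective. We consider the condition
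\begin{itemize}
\item[(S)] every indecomposable $A$-module lies in $\T$ or in $\F$,
\end{itemize}
which says that $(\T,\F)$ is a split torsion pair.

\begin{theorem}[{\cite[Theorem 3.1]{BHMPT}}]\label{thm:S}
An algebra of finite global dimension is cospherical if and only if it satisfies \textup{(S)}.
\end{theorem}

For an indecomposable non-projective module $M$ over any algebra, we have the standard facts
\begin{equation}\label{eq:standard}
\idim\tau M=1\iff M\in\T,\qquad \Ext^1_A(DA,\tau M)=0\iff M\in\F,
\end{equation}
see \cite[IV.2.7]{ASS} and \cite[Proposition 2.6]{AB}.

The following algebras are idempotent truncations of the repetitive algebra of Hughes and Waschb\"usch \cite{HW}. For constant $m$ they are the replicated algebras studied in \cite{AI,CIM}.

\begin{definition}\label{def:repl}
Let $C$ be an algebra with vertex set $V$, and let $m\colon V\to\mathbb Z_{\geq0}$. The algebra $C^{(m)}$ has vertices $(i,k)$ with $i\in V$ and $0\leq k\leq m_i$, and
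\[ \Hom(P_{(i,k)},P_{(j,l)})=\begin{cases}\Hom_C(P_i,P_j)&\text{if }k=l,\\ D\Hom_C(P_j,P_i)&\text{if }k=l+1,\\0&\text{otherwise.}\end{cases} \]
Composition is given by the multiplication of $C$ and the bimodule structure of $DC$. We call $k$ the \emph{level} of $(i,k)$.
\end{definition}

Let $A=C^{(m)}$, and let $e$ be the sum of the idempotents of level zero. The following properties are immediate from the definition.
\begin{itemize}
\item We have $I_{(i,k+1)}\cong P_{(i,k)}$ for $k<m_i$.
\item The algebra $C=eAe$ is also a quotient of $A$. The injective $C$-module $I_i$ is the injective $A$-module $I_{(i,0)}$.
\item For $M\in\mod A$, the subspace $M(1-e)$ is a submodule, and the quotient is the $C$-module $Me$. If $M$ is projective, then $Me$ is projective over $C$.
\item If the quiver of $C$ is acyclic, then so is the quiver of $A$.
\end{itemize}

Call a set $E$ of vertices of an algebra \emph{closed} if, for every $y\in E$, the module $I_y$ is projective and only vertices of $E$ occur in $P_y$.

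\begin{lemma}\label{lem:recog}
Let $E$ be a closed set of vertices of $A$, and put $C=A/(E)$. Then $A\cong A_\infty\times C^{(m)}$ for a self-injective algebra $A_\infty$, possibly zero, and some function $m$. The set $E$ consists of the vertices of $A_\infty$ and the vertices of positive level.
\end{lemma}
\begin{proof}
Define an injective map $\pi$ on $E$ by $\nu P_y\cong P_{\pi y}$. For a vertex $v$, let $\ell(v)\leq\infty$ be the supremum of all $k\geq0$ for which $\pi^kv$ is defined. We claim that
\begin{equation}\label{eq:level}
\Hom_A(P_u,P_v)\neq0\quad\Longrightarrow\quad\ell(v)\leq\ell(u)\leq\ell(v)+1.
\end{equation}
If $v\in E$, then $u\in E$ and $\Hom_A(P_{\pi u},P_{\pi v})\neq0$. Iterating gives the first inequality. If $u\in E$, then $\Hom_A(P_v,P_{\pi u})\cong D\Hom_A(P_u,P_v)\neq0$, so $\ell(\pi u)\leq\ell(v)$. This gives the second.

By \eqref{eq:level}, the vertices with $\ell=\infty$ form a product $A_\infty$ of blocks. All injective $A_\infty$-modules are projective. Each remaining vertex is uniquely of the form $\pi^{-k}i$ with $i\notin E$, where $k$ runs through an interval $0\leq k\leq m_i$. Choose $P_{(i,k)}=\nu^{-k}P_i$ as its projective module. There are isomorphisms
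\begin{gather*}
\Hom_A(\nu^{-k}P_i,\nu^{-k}P_j)\cong\Hom_A(P_i,P_j),\\
\Hom_A(\nu^{-k-1}P_i,\nu^{-k}P_j)\cong D\Hom_A(\nu^{-k}P_j,\nu^{-k}P_i)\cong D\Hom_A(P_j,P_i).
\end{gather*}
They are natural in $P_i$ and $P_j$, hence compatible with composition. All other morphism spaces vanish by \eqref{eq:level}. Finally, $\End_A(\bigoplus_{i\notin E}P_i)\cong C$ because $E$ is closed.
\end{proof}

\begin{lemma}\label{lem:split}
Let $A=C^{(m)}$ and $M\in\mod A$. Extend the injective envelope $M(1-e)\to U$ to a map $\varphi\colon M\to U$. Then $U$ is projective and $M$ embeds into $U\oplus Me$. Every direct summand of the $C$-module $Me$ that is killed by $\varphi e\colon Me\to Ue$ is a direct summand of $M$.
\end{lemma}
\begin{proof}
The socle of $U$ has positive level, so $U$ is projective. The map $M\to U\oplus Me$ is injective by construction. Since $(\Ker\varphi)(1-e)=0$, the projection $M\to Me$ identifies $\Ker\varphi$ with $\Ker(\varphi e)$. So a summand $N$ as in the statement is a submodule of $M$, and $M\to Me\to N$ is a retraction.
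\end{proof}

\begin{corollary}\label{cor:her}
If $H$ is hereditary, then $H^{(m)}$ is cospherical for every function $m$.
\end{corollary}
\begin{proof}
The image of $\varphi e$ is projective over $H$, so $\Ker\varphi$ is a direct summand of $M$ by Lemma \ref{lem:split}. Hence an indecomposable module is either an $H$-module, or is torsionless with socle of positive level. Suppose that an indecomposable $H$-module has a non-zero map to an indecomposable projective $H^{(m)}$-module $P$. By the alternative just proved, $P$ is an $H$-module. It is projective over $H$, so the map is injective. Thus (S) holds. The quiver is acyclic, so Theorem \ref{thm:S} applies.
\end{proof}

\section{The split torsion pair and the classification of (co)spherical algebras}

In this section we determine all algebras with property (S), over an arbitrary field.

\begin{theorem}\label{thm:cosph}
\begin{enumerate}
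\item An algebra satisfies \textup{(S)} if and only if each of its blocks is self-injective or cospherical.
\item The assignment $(H,T,m)\mapsto\End_H(T)^{(m)}$ is a bijection from isomorphism classes of admissible triples to isomorphism classes of cospherical algebras.
\item The quiver of a spherical or cospherical algebra is acyclic.
\end{enumerate}
\end{theorem}

The idea is to find a slice at the border between $\F$ and $\T$. The passage from split torsion pairs to slices and tilted algebras is classical, see \cite{HR,Ho,R}. The additional work here concerns the projective-injective modules.

We use the following results of Auslander and Smal\o\ \cite{AS,Sm}, see \cite[Section 1.1]{AIR}. Let $(\mathcal U,\mathcal V)$ be a torsion pair in $\mod A$. A module $M\in\mathcal U$ is $\Ext$-projective in $\mathcal U$ if and only if $\tau M\in\mathcal V$. The class $\mathcal U$ is of the form $\Fac M$ if and only if $\mathcal V$ is of the form $\Sub N$. In that case $\mathcal U$ has only finitely many indecomposable $\Ext$-projectives, and their direct sum is a tilting module over $A/\ann\mathcal U$ which generates $\mathcal U$.

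Suppose that $A$ satisfies (S). Let $\Sigma$ be the set of isomorphism classes of indecomposable modules $M\in\F$ such that either $\idim M=1$, or $M$ is injective and $M/\soc M\in\T$. Put $\R=\add(\Sigma\cup\T)$.

\begin{lemma}\label{lem:succ}
Let $A$ satisfy \textup{(S)}, and let $M$ and $N$ be indecomposable.
\begin{enumerate}
\item If $M\in\R$ and $\Hom_A(M,N)\neq0$, then $N\in\R$.
\item If $\idim M\geq2$, then $M\in\F$ and $M\notin\R$. If $M\notin\R$, then $\idim M\geq2$ or $M$ is projective-injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f\colon M\to N$ be non-zero. We may assume that $N\in\F$ and that $f$ is not invertible. Then $M\in\Sigma$. The module $M$ is not injective, since otherwise $f$ would factor through $M/\soc M\in\T$. Hence $\tau^{-1}M\in\T$ by \eqref{eq:standard}.

Suppose first that $f$ does not factor through an injective module. Then we have $\Hom_A(\tau^{-1}M,\tau^{-1}N)\neq0$. So $\tau^{-1}N\in\T$ by (S), and $N\in\Sigma$.

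Otherwise, some indecomposable summand $U$ of the injective envelope of $M$ has a non-zero map to $N$. Then $U$ is torsionless, hence projective. The component $M\to U$ is therefore not surjective, and it gives a map $g\colon M\to\rad U$ that is non-zero on $\soc M$. Every map from an injective module to $\rad U$ kills the socle, so $g$ does not factor through an injective module. By the first case, $U/\soc U=\tau^{-1}\rad U$ lies in $\T$. Thus $U\in\Sigma$, and the non-zero map $U\to N$ must be an isomorphism.

(2) If $\idim M\geq2$, then $\tau^{-1}M\in\F$. The almost split sequence gives non-zero maps $M\to L\to\tau^{-1}M$ with $L$ indecomposable, so $L$ and $M$ lie in $\F$ by (S). The remaining claims follow from the definition of $\Sigma$.
\end{proof}

\begin{proposition}\label{prop:struct}
Let $A$ satisfy \textup{(S)}. Then $\Sigma$ is finite, and its cardinality is the number of indecomposable injective modules in $\R$. Let $W$ be the direct sum of its members, and put $H=\End_A(W)$ and $T=DW$. Then $A\cong A_\infty\times\End_H(T)^{(m)}$, where $A_\infty$ is self-injective without simple blocks and $(H,T,m)$ is admissible.
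\end{proposition}
\begin{proof}
By Lemma \ref{lem:succ}, $\R$ is the torsion class of a split torsion pair, and $E=\{y\mid I_y\notin\R\}$ is closed. Lemma \ref{lem:recog} gives $A\cong A_\infty\times C^{(m)}$ with $C=A/(E)$. Simple projective-injective modules lie in $\Sigma$, so $A_\infty$ has no simple block. Modules in $\R$ have no non-zero maps to $I_y$ for $y\in E$, and $DC\in\R$. Hence $A/\ann\R=C$.

If $M\in\Sigma$ is not projective, then $\idim\tau M\geq2$, so $\tau M\notin\R$. If $M\in\T$ is indecomposable, then $\idim\tau M=1$, so $\tau M\in\R$. Thus $\Sigma$ is the set of indecomposable $\Ext$-projectives in $\R$. Since $\F=\Sub A$, we have $\T=\Fac L$ for some module $L$. For non-injective $M\in\Sigma$, the module $\tau^{-1}M$ is $\Ext$-projective in $\T$. So $\Sigma$ is finite and $\R=\Fac(W\oplus L)$. It follows that $W$ is a tilting $C$-module with $\R=\Fac W$. This also gives the cardinality of $\Sigma$.

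By the tilting theorem, $\Hom_C(W,-)$ is an equivalence from $\R$ to a subcategory of $\mod H$ that contains $H$ and is closed under submodules. So a right ideal of $H$ has the form $\Hom_C(W,Z)$ with $Z\in\R$, and each indecomposable summand of $Z$ has a non-zero map to $W$. By (S), we get $Z\in\R\cap\F=\add W$. Hence $H$ is hereditary. Consequently $T$ is a tilting $H$-module with $\End_H(T)=C$. The functor $\Phi=\Hom_H(T,-)$ is fully faithful on $\add(T\oplus DH)$, and it satisfies $\Phi T=C$ and $\Phi(DH)=W$.

Embed $W$ into a projective $A$-module $P$ of minimal length. Lemma \ref{lem:succ} gives $P\in\R\cap\F=\add W$. So the embedding is $\Phi f$ for a map $f\colon DH\to I$ with $I$ injective. As $P$ is projective over $C$, we have $I\in\add T$. As $\Hom_H(T,\Ker f)=0$, every simple quotient of $T$ embeds into $I$. Thus $J\in\add I$, which proves (A1). If $T_j$ is a summand of $I$, then $P_{(j,0)}=\Phi T_j$ is a $C$-module. By Definition \ref{def:repl}, this means $\Hom_H(T_j,T_i)=0$ whenever $m_i>0$. This proves (A2).

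Finally, let $T_i$ be projective and put $I'=\nu T_i$. Then $\Phi I'=D\Hom_H(T_i,T)$ is injective and lies in $\Sigma$. So every non-zero map from it to a member of $\Sigma$ is invertible. Since $I'/\soc I'$ is injective, it must be zero. This proves (A3).
\end{proof}

For the converse we use these facts from \cite{HR}, see also \cite[Chapters VI and VIII]{ASS}. Let $T$ be a tilting module over a hereditary algebra $H$, and put $C=\End_H(T)$, $\Phi=\Hom_H(T,-)$ and $W=\Phi(DH)$. The quiver of $C$ is acyclic, $\idim_CW\leq1$, and $C\in\Sub W$. Every $C$-module is a direct sum $M'\oplus M''$ with $\Hom_C(M',W)=0$ and $M''\in\Sub W$. For an injective $H$-module $I$, the module $\Phi I$ is injective if and only if $\nu^{-1}I\in\add T$.

\begin{proposition}\label{prop:conv}
If $(H,T,m)$ is admissible, then $A=\End_H(T)^{(m)}$ is cospherical with acyclic quiver, and $\Sigma$ is the set of indecomposable summands of $W$.
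\end{proposition}
\begin{proof}
Let $f\colon DH\to J'$ be a left $\add J$-approximation. Any map $\Ker f\to J$ extends to $DH$, so it factors through $f$ and is zero. Hence no simple quotient of $T$ is a composition factor of $\Ker f$, and $\Phi f$ is injective. By (A1) and (A2), $\Phi J'$ is projective over $A$. So $W\in\F$. If a $C$-module $M'$ satisfies $\Hom_C(M',W)=0$, then $\Hom_A(M',A)\subseteq\Hom_C(M',Ae)=0$, so $M'\in\T$.

Let $M$ be an indecomposable $A$-module, and write $Me=M'\oplus M''$ as above. The map $\varphi e$ of Lemma \ref{lem:split} kills $M'$. So either $M=M'\in\T$, or $M'=0$ and $M\subseteq U\oplus M''$ is torsionless. Thus (S) holds. The quiver of $A$ is acyclic, so $A$ is cospherical by Theorem \ref{thm:S}.

Since $\idim_AW\leq1$, the non-injective indecomposable summands of $W$ lie in $\Sigma$. If an indecomposable summand $\Phi I$ is injective, then $I$ is simple by (A3). Every non-zero map $\Phi I\to W$ is then a split monomorphism. Hence $\Hom_C(\Phi I/\soc\Phi I,W)=0$, and again $\Phi I\in\Sigma$.

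For $k\geq1$, the module $I_{(i,k)}=P_{(i,k-1)}$ has a non-zero proper torsionless quotient, namely $\Phi T_i$ if $k=1$ and $S_{(i,k-1)}$ if $k\geq2$. So it does not lie in $\R$. By Proposition \ref{prop:struct}, $\Sigma$ has at most $|V|$ members, and these are the summands of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cosph}]
Self-injective algebras satisfy (S), so (1) follows from the two propositions. If $A$ is cospherical, then $A_\infty$ has finite global dimension and no simple block, hence is zero. This gives surjectivity in (2), and also (3). By Proposition \ref{prop:conv}, the algebra $A=\End_H(T)^{(m)}$ determines $W$. It therefore determines $H=\End_A(W)$, the vertices of level zero as those occurring in $W$, and the summands $T_i=D(We_{(i,0)})$. The function $m$ is then read off from the isomorphisms $I_{(i,k+1)}\cong P_{(i,k)}$. This proves injectivity.
\end{proof}

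\section{Auslander--Gorenstein property of Yoneda categories}

Let $A$ be any finite dimensional algebra, and write $\Y=\Y(A)$. Note that $\Y^\op\simeq\Y(A^\op)$. By \cite[Theorem 1.6]{Ha}, the categories $\mod\Y$ and $\mod\Y^\op$ of finitely presented functors are abelian, and the representable functors have injective dimension at most one in them.

\begin{definition}
We call $\Y$ \emph{Auslander--Gorenstein} if the following holds for $\Y$ and for $\Y^\op$. For all $F\in\mod\Y$ and $i\geq0$, every finitely generated submodule $G$ of $\Ext^i_\Y(F,\Y)$ satisfies $\Ext^j_{\Y^\op}(G,\Y)=0$ for $j<i$.
\end{definition}

For representation-finite $A$, this says that $Y(A)$ is Auslander--Gorenstein in the graded sense. Only $i=1$ imposes a condition. Write $(-)^*=\Hom(-,\Y)$, and let $tF=\Ker(F\to F^{**})$ be the common kernel of all maps from $F$ to representable functors. The Auslander--Bridger sequence gives $tF\cong\Ext^1_{\Y^\op}(\Tr F,\Y)$, and every finitely presented $\Y^\op$-module is a transpose. So $\Y$ is Auslander--Gorenstein if and only if $\Y$ and $\Y^\op$ satisfy
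\begin{itemize}
\item[(G)] $G^*=0$ whenever $F$ is finitely presented and $G\subseteq tF$ is finitely generated.
\end{itemize}

\begin{remark}
In finite global dimension this agrees with \cite[Definition 4.1]{BHMPT}, which for $\Y$ requires on both sides that the injective envelopes $I$ of the representable functors be projective. Indeed, (G) says that $\Hom(tF,I)=0$ for all $F$ and all such $I$. Taking $F=I$ gives $tI=0$, so $I$ is projective. Conversely, if $I$ is projective, then any map $tF\to I$ extends to $F$ and hence vanishes.
\end{remark}

\begin{theorem}\label{thm:AG}
The following are equivalent for a finite dimensional algebra $A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Y(A)$ is Auslander--Gorenstein.
\item Both $A$ and $A^\op$ satisfy \textup{(S)}.
\item Each block of $A$ is self-injective or bispherical.
\end{enumerate}
\end{theorem}

We first relate (G) to (S).

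\begin{proposition}\label{prop:GS}
If $\Y$ satisfies \textup{(G)}, then $A$ satisfies \textup{(S)}.
\end{proposition}
\begin{proof}
Suppose that an indecomposable module $M$ lies neither in $\T$ nor in $\F$. Choose a surjection $p\colon M\to N$ onto a non-zero submodule $N\subseteq A$. Let $\pi\colon P\to N$ be the projective cover, and let $\delta\colon(A/N)[-1]\to N$ be the connecting morphism. Put
\[ F=\Coker\Bigl(\Y(-,P\oplus(A/N)[-1])\xrightarrow{(\pi,\delta)}\Y(-,N)\Bigr). \]
For $L\in\mod A$, an element of $F^*(L[i])$ is a map $h\colon N\to L[i]$ with $h\pi=0$ and $h\delta=0$. If $i=0$, the first equation gives $h=0$. If $i\neq0$, the second shows that $h$ factors through $A$, so again $h=0$. Hence $tF=F$.

The class of $p$ in $F(M)$ is non-zero, because a lift $M\to P$ would be surjective and $M$ is not projective. Let $G\subseteq F$ be generated by this class. The kernel of $\Y(-,M)\to G$ is a proper subfunctor, so it consists of radical morphisms.

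Let $\xi\colon M\to\tau M[1]$ be the class of the almost split sequence. By \eqref{eq:standard}, there is a non-zero $\eta\in\Ext^1_A(DA,\tau M)$. The almost split sequence is a pullback of $\eta$, so $\xi$ factors through a map $M\to DA$. Thus $\xi$ kills every morphism $L[i]\to M$ with $L\in\mod A$ and $i\neq0$. It also kills all radical maps $L\to M$. So $\xi$ induces a non-zero map $G\to\Y(-,\tau M[1])$, contradicting (G).
\end{proof}

\begin{proposition}\label{prop:SG}
If $A$ is self-injective or bispherical, then $\Y$ satisfies \textup{(G)}.
\end{proposition}

The bispherical case is due to \cite{BHMPT}. The following argument covers both cases.

\begin{proof}
Let $F=\Coker\Y(-,f)$ for a morphism $f$ in $\Y$, and let $L\in\Db(\mod A)$ be the cone of $f$. Then $F$ is a subfunctor of $\Hom(-,L)|_\Y$. Call $Z\in\Y$ \emph{good} if each non-zero map $Z\to L$ stays non-zero after composing with some map from $L$ to an object of $\Y$. Then $(tF)(Z)=0$ for good $Z$. We use two kinds of good objects.

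(a) Let $Z$ be a shift of a projective module or of an indecomposable module in $\T$. The latter can only exist in the bispherical case, and then $\Ext^*_A(Z,A)$ is concentrated in one degree. So $Z$ is a perfect complex with $\Se Z\in\Y$. The Serre duality pairing of $\Hom(Z,L)$ with $\Hom(L,\Se Z)$ is non-degenerate and factors through composition. Hence $Z$ is good.

(b) Truncating a projective resolution of $L$ gives a triangle $P\to L\to L'\to P[1]$ with $P$ perfect and $L'\in\Y$. As $\idim A<\infty$, the object $P$ is isomorphic to a bounded complex of injectives. So there is $j_0$ such that $\Hom(M[j],P)=0$ for all $M\in\mod A$ and all $j\leq j_0$. All these $M[j]$ are good.

We claim that for each non-zero morphism $h$ in $\Y$ there is a morphism $u$ from a good object with $hu\neq0$. We may assume $h\colon M[j]\to N[j+i]$ with $M$ and $N$ indecomposable modules. If $i=0$, take for $u$ the shifted projective cover of $M$. If $M\in\T$, take the identity. Otherwise $i>0$, and by (S) the module $M$ embeds into a projective module $P$. Since $\Ext^i_A(P,N)=0$, the composite
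\[ (P/M)[j-1]\to M[j]\xrightarrow{h}N[j+i] \]
is non-zero. Restrict it to a suitable indecomposable summand and repeat the argument. Each step lowers $j$, so we reach an object of type (a) or (b). This proves the claim.

Now let $G\subseteq tF$. The image of a map from $G$ to a representable functor vanishes on all good objects, so it is zero by the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AG}]
All conditions can be checked on blocks. Apply Proposition \ref{prop:GS}, Theorem \ref{thm:cosph}(1) and Proposition \ref{prop:SG} to $A$ and to $A^\op$. This gives (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i), respectively.
\end{proof}

\section{The classification of bispherical algebras}\label{sec:bi}

In this section we prove Theorem \ref{thm:bi}. All algebras are given by quivers with admissible relations.

\subsection{The algebras in the list are bispherical}

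\begin{proposition}\label{prop:ab}
The algebras in \textup{(a)} and \textup{(b)} are bispherical.
\end{proposition}
\begin{proof}
Such an algebra has the form $A=H^{(m)}$, where $H=K\Delta$ and
\begin{equation}\label{eq:mono}
m_j\leq m_i\leq m_j+1\quad\text{whenever $\Delta$ has a path from $i$ to $j$.}
\end{equation}
It is cospherical by Corollary \ref{cor:her}. By \eqref{eq:mono}, the set $E'=\{(i,k)\mid k<m_i\}$ is closed for $A^\op$. In view of Lemma \ref{lem:recog} and Corollary \ref{cor:her}, it suffices to show that $A/(E')=\End_A(\bigoplus_iP_{(i,m_i)})$ is hereditary. In case (a) this algebra is $H$.

In case (b), let $H^+$ and $H^-$ be the path algebras of the upper and of the lower lines. Then $H$ is the triangular matrix algebra formed from $H^+$, $H^-$ and the bimodule
\[ N=\bigoplus_{i\to j}H^+e_i\otimes_Ke_jH^-, \]
where the sum runs over the added arrows. The algebra $A/(E')$ is formed from $H^-$, $H^+$ and $DN$. We have $D(H^+e_i\otimes_Ke_jH^-)\cong H^-e_{j'}\otimes_Ke_{i'}H^+$, where $j'$ is the sink of the line of $j$ and $i'$ is the source of the line of $i$. So $A/(E')$ is the path algebra of the quiver in which each added arrow $i\to j$ is replaced by an arrow $j'\to i'$.
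\end{proof}

\begin{lemma}\label{lem:ext}
Let $H$ be the path algebra of an acyclic quiver. Let $Z$ be a set of vertices such that all arrows starting in $Z$ end in $Z$, and no $P_y$ with $y\in Z$ is injective. Put $N_y=\tau_H^{-1}P_y$ for $y\in Z$. Let $A$ arise from $H$ by one-point extensions by some of the $N_y$. If all $N_y$ are torsionless over $A$, then $A$ is cospherical.
\end{lemma}
\begin{proof}
For an extension vertex $x$ we have
\begin{align*}
\Hom_A(P_x,\tau_AN_y)&\cong D\Ext^1_A(N_y,P_x)\cong D\Ext^1_H(N_y,\rad P_x)\\
&\cong\Hom_H(\rad P_x,P_y)=0.
\end{align*}
So the almost split sequence ending in $N_y$ is the same over $A$ and over $H$. Its middle term is the direct sum of $\tau_H^{-1}\rad P_y$ and a projective module. Put $L=A\oplus\bigoplus_{y\in Z}N_y$. It follows that each indecomposable summand of $L$ has a right almost split map starting in $\add L$. A map to $L$ from an indecomposable module outside $\add L$ therefore factors through arbitrarily long composites of radical maps in $\add L$, and so is zero. As $L$ is torsionless, (S) holds, and Theorem \ref{thm:S} applies.
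\end{proof}

\begin{proposition}\label{prop:cd}
The algebras in \textup{(c)} and \textup{(d)} are bispherical.
\end{proposition}
\begin{proof}
Both classes are closed under taking opposite algebras, so it suffices to check the assumptions of Lemma \ref{lem:ext}. Let $H$ be the path algebra obtained by deleting the sources at which relations start.

In case (c), consider one relation. Write $p_1=(x\to a_1\to\dots\to a_{n+1}=c)$ with $n\geq1$, and $p_i=(x\to\ell_i\to c)$ for $i\geq2$. For $2\leq k\leq n+1$, the $H$-module $P_{a_k}$ has the minimal injective resolution $I_c\to I_{a_{k-1}}\oplus\bigoplus_{i\geq2}I_{\ell_i}$. Hence
\begin{equation}\label{eq:mesh}
\tau_H^{-1}P_{a_k}=\Coker\Bigl(P_c\to P_{a_{k-1}}\oplus\bigoplus_{i\geq2}P_{\ell_i}\Bigr),
\end{equation}
where the map is given by the final segments of the $p_i$. For $k=2$ this is $\rad P_x$, and for $k>2$ it is a submodule of $\rad P_x$. So we can take for $Z$ the vertices $a_2,\dots,a_{n+1}$ of all relations.

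For $\Lambda_6$, the quiver of $H$ has three arrows, from $y_1$, $y_2$ and $v$ to a sink $c$. Take $Z=\{y_1,y_2,c\}$. The extensions are by $N_{y_1}=N_c/P_{y_1}$ and $N_{y_2}=N_c/P_{y_2}$, and $N_c$ embeds into their direct sum.

For $\Lambda_6^\op$, the quiver of $H$ is $u_1\to c_1\leftarrow y\to c_2\leftarrow u_2$. Take $Z=\{y,c_1,c_2\}$. The extension is by the sincere indecomposable module $N_y$, and $N_{c_1}$ and $N_{c_2}$ are submodules of it.
\end{proof}

\subsection{Modules of large homological dimension}

For the converse, let $A$ be connected and bispherical. Its quiver $Q$ is acyclic by Theorem \ref{thm:cosph}. We assume that $A$ is not hereditary, since hereditary algebras appear in (c). Put
\begin{align*}
E&=\{v\mid I_v\text{ is projective}\},& Y&=\{v\mid\idim S_v\geq2\},\\
E'&=\{v\mid P_v\text{ is injective}\},& X&=\{v\mid\pdim S_v\geq2\}.
\end{align*}
Every statement below has a dual, obtained by passing to $A^\op$. Part (3) of the next lemma is the main restriction imposed by the two-sided condition.

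\begin{lemma}\label{lem:key}
Let $M$ be an indecomposable module with $\pdim M\geq2$.
\begin{enumerate}
\item If $v\notin E$, then $I_v\in\T$. The set $E$ is closed, and dually $E'$ is closed for $A^\op$.
\item If $N$ is indecomposable and $\Hom_A(M,N)\neq0$, then $\pdim N\geq2$ or $N$ is projective-injective.
\item If $M$ has a quotient $S_w$ with $w\notin E'$, then $M$ is injective and $w$ is a source. In particular, every vertex in $X\setminus E'$ is a source.
\item If $z\notin X$, then no vertex of $X$ occurs in $P_z$, and all submodules of $P_z$ are projective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim follows from (S). If $u$ occurs in $P_y$ with $y\in E$, then $I_u$ has a non-zero map to the projective module $I_y$, so $u\in E$.

(2) This is the dual of Lemma \ref{lem:succ}.

(3) We first show that an indecomposable non-projective module $L$ with $\idim L\geq2$ embeds into a projective-injective module. By Lemma \ref{lem:succ}, there is an embedding $L\subseteq P$ with $P$ projective. Choose $P$ of minimal length. Then $L\subseteq\rad P$, so $P\to N=P/L$ is a projective cover. By minimality, $N$ has no projective summand. As $\Omega N=L$, the module $N$ is indecomposable with $\pdim N\geq2$. By the dual of Lemma \ref{lem:succ}, there is a surjection $I\to N$ with $I$ injective. Since $A$ is cospherical, $\Ext^1_A(I,L)=0$. So the surjection lifts to a map $I\to P$, which is surjective and hence splits. Thus $P$ is injective.

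Dually, $M$ is injective or has an injective projective cover. The assumption on $w$ excludes the second option. By (2) we have $\pdim S_w\geq2$, so $S_w$ is injective for the same reason.

(4) Suppose there is an arrow $z\to x$ with $x\in X$. Then $x\in E'$ by (3). So the projective module $\rad P_z$ has the injective summand $P_x$, which is absurd. Hence no path leads from $z$ to $X$. All quotients of $P_z$ therefore have projective dimension at most one.
\end{proof}

\subsection{A dichotomy}

Call $P_z$ \emph{mixed} if some vertex of $E$ occurs in it and it has a submodule $S_c$ with $c\notin E$.

\begin{lemma}\label{lem:mixed1}
Let $P_z$ be mixed, and let $N\subseteq P_z$ be a submodule in which no vertex of $E$ occurs. Then $N$ is a direct sum of simple projective modules $S_c$ with $c\in Y$.
\end{lemma}
\begin{proof}
Let $S_c=N_1/N_2$ be a composition factor of $N$. The indecomposable module $P_z/N_1$ has a non-zero map to some $I_y$ with $y\in E$, so it is torsionless. As $P_z/N_2$ is indecomposable, $\Ext^1_A(P_z/N_1,S_c)\neq0$. Hence $\idim S_c\geq2$. Since $c\notin E$, the dual of Lemma \ref{lem:key}(3) shows that $S_c$ is projective.
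\end{proof}

\begin{lemma}\label{lem:mixed2}
Suppose that $y\in E$ occurs in a mixed projective module.
\begin{enumerate}
\item No vertex occurs both in $I_y$ and in another indecomposable projective-injective module.
\item Every indecomposable non-projective module $M$ with $\Hom_A(M,I_y)\neq0$ has injective dimension one.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $I_y=P_x$. Choose $c\notin E$ and $z$ such that $y$ occurs in $P_z$ and $S_c\subseteq P_z$. As $Q$ is acyclic, we may assume that $z$ occurs in no other indecomposable projective module with these two properties. By Lemma \ref{lem:mixed1}, $c$ is a sink and lies in $Y$. In particular, $c$ does not occur in $I_y$. Since $S_c\subseteq P_z$, we have $z\notin E\cup E'$. Moreover, $z$ occurs in $\rad P_x$ and so is not a source. Hence $z\notin X$.

Non-zero maps $P_y\to P_z$ and $P_c\to P_z$ have images in the radical, and these intersect trivially because $E$ is closed. So they form a minimal projective presentation of an indecomposable module. Its Auslander--Reiten translate $W$ is indecomposable and has a minimal injective copresentation
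\begin{equation}\label{eq:W}
0\to W\to I_y\oplus I_c\to I_z,
\end{equation}
in which both components of the last map are non-zero. By (S), $W$ is torsionless.

\emph{Step 1: $W$ is projective.} Suppose not. By the dual of Lemma \ref{lem:key}(3), $\idim W=1$, so the last map in \eqref{eq:W} is surjective. Choose a map $W\to P_w$ that is non-zero on $S_c$. Then $w\notin E'$, and we obtain an embedding of $W$ into the radical of $I_y\oplus P_w$. Its cokernel is the direct sum of a projective module and an indecomposable module $N$ with $\Omega N=W$.

As $c$ does not occur in $I_y$, the projective cover of $N$ contains the summand $P_w$. By Lemma \ref{lem:key}(3), $N=I_u$ for some $u$, and $w$ is a source. Hence $w$ does not occur in $P_x=I_y$, that is, $y$ does not occur in $P_w$. So the projective cover of $N$ also contains $I_y$, and we have an exact sequence
\[ 0\to W\to I_y\oplus P_w\to I_u\to0. \]
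Extend the map $W\to I_c$ to $I_y\oplus P_w$. Since $\Hom_A(I_y,I_c)=0$, this gives a map $f\colon P_w\to I_c$ such that $1\oplus f$ restricts to the identity on $W$. By the snake lemma, $f$ has the same kernel and cokernel as the induced map $I_u\to I_z$. If that map were injective, it would be bijective, and $I_c$ would be projective. Hence $\Ker f$ has socle $S_u$.

The vertex $u$ occurs in $I_y$, and $u\neq y$ because $u$ occurs in $P_w$. So $S_u$ is not projective. The vertices occurring in $\Ker f\subseteq\rad P_w$ are neither sources nor in $E'$, so they lie outside $X$. By Lemma \ref{lem:key}(4), $\Ker f$ is not projective. Thus $\pdim\Im f\geq2$. By Lemma \ref{lem:key}(2) and (3), $\Im f$ and all its quotients are injective. So $\Im f=I_c$ and $I_c/S_c$ is injective. This contradicts $c\in Y$.

\emph{Step 2: the shape of $P_z$.} The vertex $z$ occurs in both $I_y$ and $I_c$, but only once in $I_z$. So it occurs in $W$, and $W=P_z$ by the choice of $z$. Put $R=W\cap I_y$. No vertex of $E$ occurs in $I_c$, so $W\cap I_c=S_c$ by Lemma \ref{lem:mixed1}. By \eqref{eq:W}, the submodules $I_y/R$ and $I_c/S_c$ of $I_z$ have intersection isomorphic to $P_z/(R\oplus S_c)$. This module has top and socle $S_z$. Therefore
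\begin{equation}\label{eq:shape}
\rad P_z=R\oplus S_c\qquad\text{and}\qquad(I_y/R)\cap(I_c/S_c)=S_z.
\end{equation}
By Lemma \ref{lem:key}(4), all submodules of $R$ are projective. As $R$ has simple socle $S_y$, it is uniserial and $y$ is a sink. The same argument shows that every vertex of $E$ occurring in $P_z$ is a sink. So $y$ is the only one, and it occurs once. Equivalently, $x$ is the only vertex of $E'$ occurring in $I_z$, and it occurs once.

\emph{Step 3: $I_z=I_y/R$.} Otherwise $I_z$ has a quotient $S_w$ with $w\notin E'$. The duals of Steps 1 and 2, applied to $x$ and $w$, give a vertex $z'$ and an exact sequence
\[ P_{z'}\xrightarrow{(f_1,f_2)}P_x\oplus P_w\to I_{z'}\to0 \]
with $\Im f_2=\rad P_w$ and $\Ker f_1+\Ker f_2=\rad P_{z'}$. The vertex $z$ occurs in $\rad P_w$, hence in $P_{z'}$. So $z'$ occurs in $I_z$, and $z'=z$ by the choice of $z'$.

The spaces $\Hom_A(P_z,P_x)$ and $\Hom_A(P_x,I_z)$ are one-dimensional. The first fact gives $\Ker f_1=S_c$, and so $R\subseteq\Ker f_2$. Hence $P_w$ is uniserial with composition factors $w,z$ or $w,z,c$. The second fact shows that the quotient of $I_z$ by $I_y/R$ is $\Coker f_2=S_w$. By \eqref{eq:shape}, $I_c$ is then uniserial with composition factors $z,c$ or $w,z,c$. If $c$ occurs in $P_w$, then $I_c\cong P_w$. If not, there is a non-zero composite $I_c\to S_z\to P_w$. Both cases contradict $I_c\in\T$.

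\emph{Step 4: conclusion.} By Step 3 and \eqref{eq:shape}, $I_c/S_c=S_z$. So $S_z\in\T$, and $\idim S_z\leq1$ by Lemma \ref{lem:succ}. Thus $I_z/S_z$ is an injective module with simple top $S_x$, say $I_u$, and there is an arrow $u\to z$. Since $c$ does not occur in $P_u$, the module $\rad P_u$ is not projective. So $u$ lies in $E'$ or is a source, and in both cases $u=x$. Then $I_x$ has top $S_x$ and is therefore simple. It follows that $I_y$ is uniserial with $\rad I_y\cong P_z/S_c$ and $\rad^2I_y=R$.

If $v$ occurs in $I_y$, then $P_v$ is $I_y$ or a submodule of $P_z$. We have $x\notin E$ because $z\notin E$. So $y$ is the only vertex of $E$ occurring in $P_v$, which proves (1).

For (2), note that $\rad I_y$ is the only non-projective submodule of $I_y$, so $M$ maps onto it. The copresentation $0\to S_c\to I_c\to I_z$ gives $\tau^{-1}S_c=P_z/S_c=\rad I_y$. As $S_c$ is simple projective, the projective cover $P_z\to\rad I_y$ is right almost split. If $M\to\rad I_y$ were not invertible, it would lift to a surjection $M\to P_z$, which is impossible. So $M\cong\rad I_y$, and $I_y/\rad I_y=S_x$ is injective.
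\end{proof}

\begin{proposition}\label{prop:dich}
At least one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $Y\subseteq E$ and $X\subseteq E'$.
\item Every indecomposable module of injective dimension at least two is projective, and every indecomposable module of projective dimension at least two is injective.
\end{enumerate}
\end{proposition}
\begin{proof}
Call an indecomposable projective-injective module \emph{exceptional} if Lemma \ref{lem:mixed2} or its dual applies to it. Suppose that (II) fails. By duality, we may assume that there is an indecomposable non-projective module $L$ with $\idim L\geq2$. The proof of Lemma \ref{lem:key}(3) gives an exact sequence $0\to L\to P\to N\to0$ with $P$ projective-injective. Here $N$ is indecomposable and non-injective, and $\pdim N\geq2$. Each indecomposable summand of $P$ receives a non-zero map from $L$ and has a non-zero map to $N$. By Lemma \ref{lem:mixed2}(2) and its dual, it is not exceptional.

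So the set $Z$ of vertices occurring in non-exceptional indecomposable projective-injective modules is non-empty. For $z\in Z$, the module $P_z$ is not mixed, so its injective envelope is projective. The vertex $z$ occurs in each indecomposable summand of this envelope, so none of them is exceptional, by Lemma \ref{lem:mixed2}(1) and its dual. Thus only vertices of $Z$ occur in $P_z$, and dually in $I_z$. As $A$ is connected, $Z$ contains all vertices. Hence every torsionless simple module $S_v$ has $v\in E$, and $Y\subseteq E$ by Lemma \ref{lem:succ}. Dually, $X\subseteq E'$.
\end{proof}

\subsection{The two cases}

\begin{proposition}\label{prop:I}
In case \textup{(I)}, the algebra $A$ appears in \textup{(a)} or \textup{(b)}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:recog}, $A=H^{(m)}$ with $H=A/(E)$, and $E'=\{(i,k)\mid k<m_i\}$. As $Y\subseteq E$, the simple $H$-modules have injective dimension at most one. So $H=K\Delta$ for a connected acyclic quiver $\Delta$. Dually, $H'=A/(E')=\End_A(\bigoplus_iP_{(i,m_i)})$ is hereditary.

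Consider a path from $i$ to $j$ in $\Delta$. If $m_i<m_j$, there is a non-zero map $P_{(j,m_i)}\to P_{(i,m_i)}$. If $m_i>m_j+1$, there is a non-zero map $P_{(i,m_j+1)}\to P_{(j,m_j)}$. Both are impossible, as $E'$ is closed for $A^\op$. So \eqref{eq:mono} holds. If $m$ is constant, we are in (a).

Otherwise, delete from $\Delta$ all arrows along which $m$ drops, and call the remaining connected components \emph{pieces}. Let $\alpha\colon i\to j$ be a deleted arrow from a piece $\Delta^+$ to a piece $\Delta^-$, and let $e^\pm$ be the idempotents of these pieces. By \eqref{eq:mono}, we have $e^\pm He^\pm=K\Delta^\pm$ and $e^-He^+=0$. Put $N=e^+He^-$. The idempotent truncations of $H$ and $H'$ to these two pieces are hereditary. They are triangular matrix algebras with bimodules $N$ and $DN$, respectively. These bimodules are ideals, hence projective on both sides. So $N$ is a non-zero projective-injective module over $K\Delta^+$ and over $K\Delta^-$.

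It follows that $\Delta^+$ and $\Delta^-$ are lines, and that $N$ is generated as a right module at the source of $\Delta^-$. Since $\alpha$ is part of a minimal generating set, $j$ is this source. Likewise, $i$ is the sink of $\Delta^+$. By connectedness, all pieces are lines. No piece has both an incoming and an outgoing deleted arrow, since $m$ would drop by two along a path. So $m$ takes exactly two values, and $A$ is half-replicated.
\end{proof}

\begin{proposition}\label{prop:II}
In case \textup{(II)}, the algebra $A$ appears in \textup{(c)} or \textup{(d)}, or it satisfies \textup{(I)}.
\end{proposition}
\begin{proof}
\emph{Step 1: Serre duality.} A minimal syzygy has no injective summand, so $A$ has global dimension two. Consider the full subquivers
\[ \tX=\{v\mid\pdim I_v=2\},\qquad\tY=\{v\mid\idim P_v=2\}. \]
For $v\in\tX$ we have $I_v\in\T$. By Lemma \ref{lem:key}(2) and (II), every indecomposable module receiving a non-zero map from $I_v$ is injective of projective dimension two. Hence arrows ending in $\tX$ start in $\tX$, and all quotients of $I_v$ are injective, so there are no relations within $\tX$. By (II), $X$ is the set of sources of $\tX$. Dually, arrows starting in $\tY$ end in $\tY$, there are no relations within $\tY$, and $Y$ is its set of sinks.

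For $v\in\tX$, the groups $\Ext^i_A(I_v,A)$ vanish for $i\neq2$. So $\Se I_v[-2]$ is an indecomposable module, and $\nu$ turns the minimal projective resolution of $I_v$ into its minimal injective resolution. By (II),
\begin{equation}\label{eq:sigma}
\Se I_v\cong P_{\sigma v}[2]\quad\text{for some }\sigma v\in\tY.
\end{equation}
The dual argument gives an inverse of $\sigma$. As $\Se$ is an equivalence, $\sigma\colon\tX\to\tY$ is an isomorphism of quivers.

For $x\in X$, the same resolutions show $\rad P_x\cong\tau^{-1}P_{\sigma x}$. By Lemma \ref{lem:key}(4), $H=A/(X)$ is a path algebra. Both $\rad P_x$ and $P_{\sigma x}$ are $H$-modules, the latter because its radical is projective. So the almost split sequence between them lies in $\mod H$. We conclude:
\begin{itemize}
\item[$(*)$] $A$ arises from $H$ by one-point extensions by the modules $\tau_H^{-1}P_{\sigma x}$, $x\in X$.
\end{itemize}
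There is no arrow from $X$ to $Y$, because $\Ext^1_A(S_x,A)=0$ for $x\in X$.

\emph{Step 2: the arrows at $\tX$ and $\tY$.} Let $y=\sigma v\in\tY\setminus Y$. The projective resolution of $S_y$ and \eqref{eq:sigma} represent $\Se^{-1}S_y$ by a complex in degrees $1$ and $2$. The injective resolution of $S_y$ represents it by a complex in degrees $0$ and $1$. Comparing the two gives an exact sequence
\begin{equation}\label{eq:four}
0\to P_y\to\bigoplus_{j\to y\text{ in }Q}P_j\to\bigoplus_{v\to v'\text{ in }\tX}I_{v'}\to I_v\to0.
\end{equation}
Its first map is given by the arrows, and its last map is radical. In particular, $\Hom_A(DA,S_y)=0$. Dually, $S_u\in\T$ for $u\in\tX\setminus X$, and this also holds for $u\in X$. Hence $\tX\cap Y=\emptyset$, and the image $L$ of the middle map in \eqref{eq:four} has no non-zero projective submodule. The top of $L$ shows:
\begin{itemize}
\item[$(\alpha)$] If $\sigma v\notin Y$, each arrow ending at $\sigma v$ starts in the component of $v$ in $\tX$. Dually, each arrow starting at $v\in\tX\setminus X$ ends in the component of $\sigma v$ in $\tY$.
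\end{itemize}

Call an arrow $j\to y$ \emph{inner} if $j\in\tX\setminus X$ and $y\in\tY\setminus Y$. For such an arrow, $\rad P_j=P_y\oplus P'$ is projective. The direct sum of $P'$ and the other summands of the second term of \eqref{eq:four} embeds into $L$, so it is zero. Thus $L=S_j$. Since $L$ contains the socle of the third term, that term is $I_j$, and $I_j/S_j\cong I_v$. Together with the dual argument, this gives:
\begin{itemize}
\item[$(\beta)$] Each end of an inner arrow $j\to y$ meets exactly two arrows, and these form a path $\sigma^{-1}y\to j\to y\to\sigma j$. Its first arrow is the only arrow of $\tX$ starting at $\sigma^{-1}y$.
\end{itemize}

Let $a_1\to\dots\to a_n$ with $n\geq2$ be a maximal path of inner arrows. Extend it by the unique arrows $a_0\to a_1$ and $a_n\to a_{n+1}$. By $(\beta)$, we have $\sigma a_k=a_{k+2}$ for $0\leq k<n$. By $(\alpha)$ and maximality, $a_0\in X$ and $a_{n+1}\in Y$. So $a_{n-1}$ is a sink of $\tX$, and $a_0\to\dots\to a_{n-1}$ is a connected component of $\tX$. Call such a component an \emph{arm}.

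Suppose that every component of $\tX$ is an arm or a single vertex. Then for $x\in X$, the vertex $\sigma x$ is the vertex $a_2$ of a path as above, or a sink. Different $x$ lead to different sinks. By $(*)$ and formula \eqref{eq:mesh} for $k=2$, the algebra $A$ appears in (c).

\emph{Step 3: the remaining components.} Let $\Gamma$ be a component of $\tX$ that is neither an arm nor a single vertex. Put $\Gamma^+=\Gamma\cap X$ and $\Gamma^-=\Gamma\setminus X$. No inner arrow starts in $\Gamma$ or ends in $\sigma\Gamma$. By $(\alpha)$, all arrows starting in $\Gamma^-$ end in $\sigma\Gamma\cap Y$. So $\Gamma$ is bipartite with sources $\Gamma^+$ and sinks $\Gamma^-$, and $\sigma\Gamma\cap Y=\sigma\Gamma^-$. Dually, all arrows ending in $\sigma\Gamma^+$ start in $\Gamma^+$.

Let $B$ be the $\Gamma^+\times\Gamma^-$ matrix counting the arrows of $\Gamma$. Let $\ell\notin X\cup Y$ be a vertex. For $x\in\Gamma^+$, let $a_\ell(x)$ be the number of arrows $x\to\ell$. For $v\in\Gamma^-$, let $b_\ell(v)$ be the number of arrows $\ell\to\sigma v$. By \eqref{eq:sigma}, the Euler form satisfies $\langle I_u,S_\ell\rangle=\langle S_\ell,P_{\sigma u}\rangle$ for $u\in\Gamma$. Expand both sides in composition factors, using $\pdim S_\ell\leq1$ and $\idim S_\ell\leq1$. For $u=x$ and $u=v$ we obtain
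\begin{equation}\label{eq:euler}
a_\ell(x)=(Bb_\ell)(x)-\delta_{\ell,\sigma x},\qquad b_\ell(v)=(B^{\mathsf T}a_\ell)(v)-\delta_{\ell,v}.
\end{equation}
For $\ell\in\Gamma^-$, the vector $a_\ell$ is a column of $B$. Substituting gives
\begin{equation}\label{eq:cheb}
(BB^{\mathsf T}B-2B)_{xv}=\delta_{v,\sigma x}.
\end{equation}

Let $\lambda$ be the spectral radius of the underlying graph of $\Gamma$. By the Perron--Frobenius theorem, there are positive unit vectors $p,q$ with $Bq=\lambda p$ and $B^{\mathsf T}p=\lambda q$. The matrix in \eqref{eq:cheb} is non-negative, has norm at most one, and sends $q$ to $(\lambda^3-2\lambda)p$. So $0\leq\lambda^3-2\lambda\leq1$, that is,
\[ 2\cos(\pi/4)\leq\lambda\leq2\cos(\pi/5). \]
A connected graph with $\lambda<2$ is a simply laced Dynkin diagram, and then $\lambda=2\cos(\pi/h)$ for its Coxeter number $h$, see \cite[Section 1.4]{GHJ}. Hence $\Gamma$ has type $A_3$ or $A_4$.

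If $\ell\notin X\cup Y\cup\Gamma\cup\sigma\Gamma$, then \eqref{eq:euler} gives $a_\ell=BB^{\mathsf T}a_\ell$. Pairing with $p$ and using $\lambda>1$, we get $a_\ell=0$, and then $b_\ell=0$. So no arrow joins $\Gamma\cup\sigma\Gamma$ to another vertex. As $A$ is connected, $\Gamma\cup\sigma\Gamma$ contains all vertices. In particular, $X=\Gamma^+$ and $Y=\sigma\Gamma^-$.

Suppose that $\Gamma=(x_1\to v\leftarrow x_2)$. Then the matrix \eqref{eq:cheb} is zero, so $v\notin\sigma\Gamma$, and $b_v(v)=1$ by \eqref{eq:euler}. So the quiver of $H$ has three arrows, from $\sigma x_1$, $\sigma x_2$ and $v$ to $\sigma v$. By $(*)$ and the proof of Proposition \ref{prop:cd}, $A\cong\Lambda_6$. If $\Gamma$ has type $A_3$ with one source, then dually $A\cong\Lambda_6^\op$.

Suppose that $\Gamma$ has type $A_4$. Then \eqref{eq:cheb} is a permutation matrix, so $\Gamma^-=\sigma\Gamma^+$. Hence $H$ is the path algebra of $\sigma\Gamma=(\ell_1\to c_2\leftarrow\ell_2\to c_1)$. Over this algebra, $\tau_H^{-1}P_{\ell_i}$ is the injective envelope of $S_{c_i}$. By $(*)$, the two modules $P_x$ with $x\in X$ are the injective $A$-modules $I_{c_1}$ and $I_{c_2}$. So (I) holds.
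\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bi}]
The listed algebras are bispherical by Propositions \ref{prop:ab} and \ref{prop:cd}. The converse follows from Propositions \ref{prop:dich}, \ref{prop:I} and \ref{prop:II}.
\end{proof}

The algebras in (c) and (d) have global dimension at most two, since the radicals of their projective modules are modules over the path algebra $H$. This gives the following consequence.

\begin{corollary}
A connected bispherical algebra given by a quiver with relations and of global dimension at least three is a replicated algebra of a path algebra, or is half-replicated.
\end{corollary}

\begin{remark}\label{rem:perfect}
Let $K$ be perfect with algebraic closure $\overline K$. Then a $K$-algebra $A$ is bispherical if and only if $\overline A=A\otimes_K\overline K$ is. Indeed, the two algebras have the same global dimension. Condition (S) says that $\Ker(M\to M^{**})$ is a direct summand of $M$ for every module $M$. This property of $M$ is preserved and reflected by field extensions, and it passes to direct summands. Finally, every $\overline A$-module is defined over a finite separable extension of $K$, and so is a direct summand of some $M\otimes_K\overline K$.
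\end{remark}

\section{Further examples}

We begin with the smallest example of infinite global dimension.

\begin{example}
Let $A=K[t]/(t^2)$. The quiver of $Y(A)$ has arrows $a\colon1\to2$ and $b\colon2\to1$ of degree zero and a loop $\xi$ at $2$ of degree one. The relations are $ba=a\xi=\xi b=0$. By Theorem \ref{thm:AG}, this infinite dimensional algebra is graded Auslander--Gorenstein.
\end{example}

The next example compares Theorem \ref{thm:cosph} with the known classification for Nakayama algebras.

\begin{example}
Let $H$ be the path algebra of a line with $n$ vertices, and let $T=DH$. Conditions (A1) and (A3) hold, and (A2) says that $m$ vanishes at the simple injective module. The algebra $\End_H(T)^{(m)}$ is a Nakayama algebra with $N=1+\sum(m_i+1)$ simple modules, where the sum runs over the other $n-1$ summands of $T$. For fixed $N\geq2$, these triples correspond to the compositions of $N-1$. We recover the $2^{N-2}$ cospherical Nakayama algebras of \cite[Theorem 1.8]{BHMPT}.
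\end{example}

Our last example concerns family (c).

\begin{example}
Let $Q$ have $n$ arrows $\alpha_i\colon1\to2$ and $n$ arrows $\beta_i\colon2\to3$. Then $KQ/(\sum_i\alpha_i\beta_i)$ is bispherical. For $n\geq2$ it has no non-zero projective-injective module. The canonical algebras of weight type $(2,2,r)$ with $r\geq2$ also lie in family (c). The canonical algebra of weight type $(2,3,3)$ is not bispherical: it has no non-zero projective-injective module, its relation contains two paths of length three, and it has seven simple modules.
\end{example}

\end{document}
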